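\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\fin{\hfill$\square$\par\medskip}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf Divergence operator and geodesic distance on bounded domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a bounded domain $\Omega\subset\R^n$ with no boundary regularity. Dur\'an, Muschietti, Russ and Tchamitchian proved that the divergence can be inverted on bounded functions of mean zero, with solutions dominated by an integrable weight, exactly when the geodesic distance to a point is integrable over $\Omega$. We give a short constructive proof. It averages the fundamental theorem of calculus over the bijections $x\mapsto x+d(x)z$ of $\Omega$, where $d$ is the distance to the boundary and $|z|<1$. It uses no Whitney decomposition, no singular kernel and no local Poincar\'e inequality, and its constants do not depend on the dimension.
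\end{abstract}

\noindent{\small{\bf AMS numbers 2020:}} Primary, 35F15. Secondary, 26D10, 35C15, 46E35.

\tableofcontents

\section{Introduction}\label{intro}

Fix $n\geq 2$. In what follows, $\Omega$ is a nonempty, bounded, connected open subset of $\R^n$. We write $d(x)$ for the distance from $x\in\R^n$ to $\R^n\setminus\Omega$, and $L^p_0(\Omega)$ for the set of $f\in L^p(\Omega)$ with $\int_\Omega f=0$.

\noindent Can one find a single integrable function $w>0$ such that every $f\in L^\infty_0(\Omega)$ is the divergence of a field $u$, with no flux through $\partial\Omega$, which obeys
$$
|u|\leq C\|f\|_\infty\, w\ ?
$$
The main theorem of Dur\'an, Muschietti, Russ and Tchamitchian \cite{dmrt} says that this is possible if and only if the geodesic distance to a point of $\Omega$ is integrable. The purpose of this paper is to give a simpler proof of that theorem.

\medskip

\noindent The original proof descends from Bogovski\u{\i}'s formula for star-shaped domains \cite{bog} and its extension to John domains \cite{adm}. Each $y\in\Omega$ is joined to a base point by a path, which is straightened inside Whitney cubes and then thickened into a tube. The tube is pinched at $y$, in order to recover the value of a test function at that point. This gives a singular kernel, whose near and far parts are estimated separately. One must then prove that the resulting weight is integrable, and reach the full class of test functions by an exhaustion of $\Omega$. Moonens and Russ \cite{mr} follow the same scheme for measure data. Averages over curves issuing from $y$ are also the basis of the general theory in \cite{imot}.

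\noindent A second approach to irregular domains goes from local to global. One builds chains or a tree of Whitney cubes or balls, applies a Poincar\'e inequality or solves the equation on each of them, and sums the local estimates. See \cite{hk,drs} and, for arbitrary bounded domains, \cite{lg}.

\medskip

\noindent Our observation is that the tubes need not be pinched. For $|z|<1$, the map $T_z(x)=x+d(x)z$ is a bijection of $\Omega$. If it is applied to all the paths at once, every starting point moves, but every point of $\Omega$ is still the starting point of exactly one path. Each deformed family therefore solves the equation \emph{exactly}, at the price of a Jacobian between $0$ and $2$, and no local error is left to correct. The average of these solutions over $z$ is the required field. Its pointwise bound is read off from its definition, and the integral of the weight equals the integral of the lengths of the paths. Nothing is required of the shape of the paths. Apart from Fubini's theorem and mollification, the tools are the contraction principle and the change of variables formula.

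\medskip

\noindent Several ingredients are borrowed. Tubes of radius comparable to $d$ around almost geodesic paths come from \cite{dmrt}, as does the use of the geodesic distance as a test function. Maps of the form $x\mapsto x+\psi(x)z$, with the associated change of variables, are standard in mollification with a variable radius (\cite[Section 3]{bpv}, \cite{hpr}). Averaging over deformations goes back to de Rham's regularization of currents \cite{dr}, and our weight is a mollified traffic intensity in the sense of \cite{cjs}. The step which appears to be new is to move the datum together with the paths, so that the local part of the problem disappears.

\medskip

\noindent Section \ref{linfty} contains the whole proof of the theorem. The other two sections are complements. Section \ref{lp} deduces the Poincar\'e inequalities and the $L^p$ result, and Section \ref{ex} shows that we recover the explicit weight of \cite{dmrt} and that our constant is optimal. The Sobolev estimates of \cite{dmrt} are not revisited.

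\section{Inverting the divergence in $L^\infty$ spaces}\label{linfty}

Following \cite{dmrt}, we call the problem $(\dv)_\infty$ \emph{solvable} in $\Omega$ if there are a weight $w>0$ and a constant $C$ such that
\begin{itemize}
\item[$i)$] $w\in L^1(\Omega)$,
\item[$ii)$] to each $f\in L^\infty_0(\Omega)$ corresponds a measurable field $u:\Omega\to\R^n$ with $|u|\leq C\|f\|_\infty w$ almost everywhere and
\begin{equation}\label{weak}
\int_\Omega u\cdot\nabla g=-\int_\Omega fg
\end{equation}
for every $g$ in
$$
E=\left\{g\in L^1(\Omega)\cap W^{1,1}_{loc}(\Omega);\ w|\nabla g|\in L^1(\Omega)\right\}.
$$
\end{itemize}
Identity (\ref{weak}) is the weak form of $\dv u=f$ in $\Omega$, $u\cdot\nu=0$ on $\partial\Omega$.

\medskip

\noindent A \emph{path} is a Lipschitz map $\sigma:[0,1]\to\Omega$, and $l(\sigma)$ is its length; any rectifiable curve in $\Omega$ can be parametrized in this way. Fix $x_0\in\Omega$, and let $d_\Omega(y)$ be the infimum of the lengths of the paths from $y$ to $x_0$. It is finite because $\Omega$ is open and connected, and
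\begin{equation}\label{lip}
|d_\Omega(x)-d_\Omega(y)|\leq|x-y|\quad\mbox{whenever }[x,y]\subset\Omega.
\end{equation}
We shall prove Theorem 2.1 of \cite{dmrt}:

\begin{theo}\label{main}
Solvability of $(\dv)_\infty$ in $\Omega$ is equivalent to $d_\Omega\in L^1(\Omega)$.
\end{theo}

\noindent We begin with necessity. Let $B_0=B(x_0,d(x_0))$, and let $u\in L^1(\Omega,\R^n)$ be the field given by $ii)$ for $f=1-\frac{|\Omega|}{|B_0|}{\bf 1}_{B_0}$. By (\ref{lip}), the function $g_N=\min(d_\Omega,N)$ is locally Lipschitz with $|\nabla g_N|\leq1$, so it lies in $E$. As $g_N\leq d(x_0)$ on $B_0$, (\ref{weak}) gives
$$
\int_\Omega g_N\leq|\Omega|\,d(x_0)+\int_\Omega|u|.
$$
Letting $N\to\infty$ shows that $d_\Omega\in L^1(\Omega)$.

\medskip

\noindent For sufficiency, suppose that $d_\Omega\in L^1(\Omega)$ and fix any $\eps\in(0,1)$, for instance $\eps=\frac13$. Call a family of paths $(\gamma_y)_{y\in\Omega}$ \emph{admissible} if
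\begin{itemize}
\item[$(a)$] $\gamma_y(0)=y$, $\gamma_y(1)=x_0$, and $(t,y)\mapsto\gamma_y(t)$ is measurable,
\item[$(b)$] $\int_\Omega l(\gamma_y)\,dy<\infty$.
\end{itemize}
To obtain one, take a dense sequence $(a_j)$ in $\Omega$ and paths $\sigma_j$ from $a_j$ to $x_0$ with $l(\sigma_j)\leq d_\Omega(a_j)+\eps$. Given $y$, let $j$ be the first index with $|y-a_j|<\min(\eps,d(y))$. Let $\gamma_y$ run along the segment $[y,a_j]$ for $t\leq\frac12$, and then along $\sigma_j$. Since $j$ is a Borel function of $y$, $(a)$ holds. So does $(b)$, because (\ref{lip}) gives
\begin{equation}\label{length}
l(\gamma_y)\leq d_\Omega(y)+3\eps.
\end{equation}

\noindent Next we introduce the deformations. Let $\mu$ be the uniform probability measure on $B=B(0,\eps)$. For $z\in B$, put
$$
T_zy=y+d(y)z,\qquad J_z(y)=1+z\cdot\nabla d(y).
$$
As $d$ is $1$-Lipschitz, $\nabla d$ exists almost everywhere and $0<J_z\leq1+\eps$.

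\begin{lem}\label{bij}
For each $z\in B$, $T_z$ is a bijection of $\Omega$ onto itself, and every integrable Borel function $h$ on $\Omega$ satisfies
$$
\int_\Omega h(T_zy)J_z(y)\,dy=\int_\Omega h.
$$
\end{lem}

\noindent{\bf Proof:} For each $x\in\R^n$, the contraction $y\mapsto x-d(y)z$ of $\R^n$ has exactly one fixed point. Hence $T_z$ is a bijection of $\R^n$. It fixes every point outside $\Omega$, so $T_z(\Omega)=\Omega$. Moreover $\det DT_z=\det(I+z\otimes\nabla d)=J_z$. It remains to apply the formula $\int_{T(\Omega)}h=\int_\Omega(h\circ T)|\det DT|$, valid for every injective Lipschitz map $T:\R^n\to\R^n$ (\cite[Section 3.3]{eg}).\fin

\noindent For fixed $\xi\in\Omega$, the point $T_z\xi$ is uniformly distributed on the ball $B(\xi,\eps d(\xi))$. In other words,
\begin{equation}\label{avg}
\int_Bh(T_z\xi)\,d\mu(z)=\int_\Omega k(x,\xi)h(x)\,dx,
\quad\mbox{where }\
k(x,\xi)=\frac{{\bf 1}_{|x-\xi|<\eps d(\xi)}}{|B|\,d(\xi)^n}.
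\end{equation}
The weight attached to an admissible family is
\begin{equation}\label{defw}
w(x)=\int_\Omega\int_0^1k(x,\gamma_y(t))\,|\dot\gamma_y(t)|\,dt\,dy.
\end{equation}
It is positive at every $x\in\Omega$. Indeed, $k(x,\cdot)>0$ on an open neighbourhood $U$ of $x$, and $\gamma_y$ has positive length inside $U$ for all $y\in U\setminus\{x_0\}$. Since $\int_\Omega k(x,\xi)\,dx=1$, we also have
\begin{equation}\label{mass}
\int_\Omega w=\int_\Omega l(\gamma_y)\,dy<\infty.
\end{equation}
This is $i)$. The next lemma gives $ii)$, and so completes the proof of Theorem \ref{main}.

\begin{lem}\label{key}
Let $w$ be the weight attached to any admissible family. For each $f\in L^\infty_0(\Omega)$ there is a field $u$ which satisfies (\ref{weak}) for all $g\in E$, and
\begin{equation}\label{bound}
|u|\leq(1+\eps)^2\|f\|_\infty\,w.
\end{equation}
\end{lem}

\noindent{\bf Proof:} We use Borel representatives of $f$, $g$ and $\nabla g$, with $|f|\leq\|f\|_\infty$ everywhere. The transported datum and the velocity of the deformed path $T_z\gamma_y$ are
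$$
f_z(y)=f(T_zy)J_z(y),\qquad
v_z(t,y)=\dot\gamma_y(t)+(d\circ\gamma_y)'(t)\,z.
$$
They are jointly measurable, and are defined outside a null set of pairs $(t,y)$ which does not depend on $z$. Since $d$ is $1$-Lipschitz,
\begin{equation}\label{triv}
|f_z(y)|\leq(1+\eps)\|f\|_\infty,\qquad|v_z(t,y)|\leq(1+\eps)|\dot\gamma_y(t)|.
\end{equation}
Define
\begin{equation}\label{defu}
u(x)=\int_\Omega\int_0^1k(x,\gamma_y(t))\,f_z(y)\,v_z(t,y)\,dt\,dy,
\quad\mbox{where }\ z=\frac{x-\gamma_y(t)}{d(\gamma_y(t))}.
\end{equation}
Here $z$ is the solution of $T_z\gamma_y(t)=x$. It belongs to $B$ when $k(x,\gamma_y(t))\neq0$, and otherwise the integrand is taken to be $0$. Comparing (\ref{defu}) with (\ref{defw}) and using (\ref{triv}), we get (\ref{bound}).

Let now $g\in E$. We need the fundamental theorem of calculus along almost every deformed path, which is checked at the end of the proof.

\begin{lem}\label{ftc}
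If $g\in W^{1,1}_{loc}(\Omega)$ and $y\in\Omega$, then, for almost every $z\in B$,
$$
\int_0^1v_z(t,y)\cdot\nabla g(T_z\gamma_y(t))\,dt=g(T_zx_0)-g(T_zy).
$$
\end{lem}

\noindent Applying in turn (\ref{avg}), Lemma \ref{ftc}, and Lemma \ref{bij} with $h=f$ and $h=fg$, we find
\begin{align*}
\int_\Omega u\cdot\nabla g
&=\int_\Omega\int_Bf_z(y)\int_0^1v_z(t,y)\cdot\nabla g(T_z\gamma_y(t))\,dt\,d\mu(z)\,dy\\
&=\int_B\int_\Omega f_z(y)\big(g(T_zx_0)-g(T_zy)\big)\,dy\,d\mu(z)\\
&=\int_B\Big(g(T_zx_0)\int_\Omega f-\int_\Omega fg\Big)\,d\mu(z)
=-\int_\Omega fg.
\end{align*}
Fubini's theorem applies throughout: by (\ref{avg}) and (\ref{triv}), the triple integral, taken with absolute values, is at most $(1+\eps)^2\|f\|_\infty\int_\Omega w|\nabla g|<\infty$.\fin

\noindent{\bf Proof of Lemma \ref{ftc}:} For smooth $g$, the identity holds for every $z$. The points $T_z\gamma_y(t)$ with $|z|\leq\eps$ and $0\leq t\leq1$ form a compact set $K\subset\Omega$. Since $d$ has a positive minimum on $\gamma_y$, we have $k(\cdot,\gamma_y(t))\leq C_y{\bf 1}_K$ for all $t$. By (\ref{avg}) and (\ref{triv}), each side of the identity thus has norm at most $C_y'\int_K(|g|+|\nabla g|)$ in $L^1(B,\mu)$. Both sides are linear in $g$, so the identity passes from the mollifications of $g$ to $g$.\fin

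\begin{rem}
As in \cite{dmrt}, the solution depends linearly on the datum. Indeed, (\ref{defu}) is linear in $f$ and, by Lemma \ref{bij} and (\ref{avg}), changing $f$ on a null set changes $u$ only on a null set.
\end{rem}

\section{Inverting the divergence in $L^p$ spaces}\label{lp}

Let $w$ be the weight attached to an admissible family. For $1\leq q<\infty$, let $E^q$ be the space of all $g\in L^q(\Omega)\cap W^{1,1}_{loc}(\Omega)$ with $w|\nabla g|\in L^q(\Omega)$.

\begin{theo}\label{thlp}
Let $1<p\leq\infty$ and $\frac1p+\frac1q=1$. For each $f\in L^p_0(\Omega)$ there is a field $u$ which satisfies (\ref{weak}) for all $g\in E^q$, and
$$
\|u/w\|_p\leq(1+\eps)^2q\,\|f\|_p.
$$
\end{theo}

\noindent The deduction from Lemma \ref{key} is the standard one, also used in \cite[Section 3]{dmrt}. It passes through a Poincar\'e inequality. Recall that every measurable $g:\Omega\to\R$ has a median, that is, a number $\lambda$ such that $\{g>\lambda\}$ and $\{g<\lambda\}$ both have measure at most $\frac12|\Omega|$.

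\begin{pro}\label{poinc}
If $g\in E^q$ has median $\lambda$, then
$$
\|g-\lambda\|_q\leq(1+\eps)^2q\,\|w\nabla g\|_q.
$$
\end{pro}

\noindent{\bf Proof:} We may suppose that $\lambda=0$ and, by truncation and monotone convergence, that $g$ is bounded. Then $h=|g|^{q-1}g$ belongs to $E$. Let $f$ be the sign of $g$ where $g\neq0$. Since $0$ is a median, we can give $f$ a constant value in $[-1,1]$ on $\{g=0\}$ so that $\int_\Omega f=0$. Lemma \ref{key} and H\"older's inequality yield
\begin{align*}
\|g\|_q^q=\int_\Omega fh&\leq(1+\eps)^2q\int_\Omega|g|^{q-1}w|\nabla g|\\
&\leq(1+\eps)^2q\,\|g\|_q^{q-1}\|w\nabla g\|_q,
\end{align*}
which proves the claim.\fin

\noindent{\bf Proof of Theorem \ref{thlp}:} We have $\int_\Omega fg=\int_\Omega f(g-\lambda)$. By Proposition \ref{poinc}, the linear form $w\nabla g\mapsto-\int_\Omega fg$ is therefore well defined on the subspace $\{w\nabla g;\ g\in E^q\}$ of $L^q(\Omega,\R^n)$, with norm at most $(1+\eps)^2q\|f\|_p$. By the Hahn--Banach theorem, it is represented by some $F\in L^p(\Omega,\R^n)$ whose norm obeys the same bound. Take $u=wF$.\fin

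\section{Examples}\label{ex}

We estimate the weight (\ref{defw}) in two situations.

\subsection{The case of paths with locally controlled length}

Suppose that $d_\Omega\in L^1(\Omega)$. The families of paths considered in \cite{dmrt}, parametrized with constant speed, are admissible. Among their further properties is the existence of a constant $A$ such that
$$
\int_0^1{\bf 1}_{|\gamma_y(t)-x|<\frac12d(x)}\,|\dot\gamma_y(t)|\,dt\leq A\,d(x)\qquad(x,y\in\Omega).
$$
The weight used there is $\omega d^{1-n}$, where $\omega(x)$ is the measure of the set of $y$ whose path meets $\overline B(x,\frac12d(x))$.

Take $\eps=\frac13$. If $k(x,\xi)\neq0$, then $\frac34d(x)<d(\xi)<\frac32d(x)$, and hence $|x-\xi|<\frac12d(x)$. It follows from (\ref{defw}) that
$$
w(x)\leq\frac{4^nA}{|B(0,1)|}\,\omega(x)\,d(x)^{1-n}.
$$
Enlarging the weight weakens the estimate on $u$ and shrinks the space of test functions. So Lemma \ref{key} and Theorem \ref{thlp} also give the estimates with weight $\omega d^{1-n}$ of \cite[Lemma 2.3 and Theorem 3.1]{dmrt}.

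\subsection{The case of thin cylinders}

On any $\Omega$ with $d_\Omega\in L^1(\Omega)$, the weight $(1+\eps)^2w$ satisfies $ii)$ with $C=1$. Letting $\eps\to0$ in (\ref{length}) and (\ref{mass}), we see that the infimum of $\int_\Omega W$, over all weights $W$ satisfying $i)$ and $ii)$ with $C=1$, is at most $\int_\Omega d_\Omega$.

This bound cannot be improved by a constant factor, in any dimension. Let $\Omega=\{(x_1,x');\ |x_1|<1,\ |x'|<\delta\}$ and $x_0=0$, and let $W$ be such a weight. Taking $f=\operatorname{sign}x_1$ and $g=x_1$ in (\ref{weak}) gives $\int_\Omega W\geq\frac12|\Omega|$. On the other hand, $\int_\Omega d_\Omega\leq(\frac12+\delta)|\Omega|$, and $\delta>0$ is arbitrary.

\begin{thebibliography}{99}

\bibitem{adm} G. Acosta, R. G. Dur\'an, M. A. Muschietti, Solutions of the divergence operator on John domains, {\it Adv. Math.} {\bf 206} (2006), 373--401.

\bibitem{bog} M. E. Bogovski\u{\i}, Solution of the first boundary value problem for the equation of continuity of an incompressible medium, {\it Soviet Math. Dokl.} {\bf 20} (1979), 1094--1098.

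\bibitem{bpv} P. Bousquet, A. C. Ponce, J. Van Schaftingen, Strong density for higher order Sobolev spaces into compact manifolds, {\it J. Eur. Math. Soc.} {\bf 17} (2015), 763--817.

\bibitem{cjs} G. Carlier, C. Jimenez, F. Santambrogio, Optimal transportation with traffic congestion and Wardrop equilibria, {\it SIAM J. Control Optim.} {\bf 47} (2008), 1330--1350.

\bibitem{drs} L. Diening, M. R\r{u}\v{z}i\v{c}ka, K. Schumacher, A decomposition technique for John domains, {\it Ann. Acad. Sci. Fenn. Math.} {\bf 35} (2010), 87--114.

\bibitem{dmrt} R. Dur\'an, M. A. Muschietti, E. Russ, P. Tchamitchian, Divergence operator and Poincar\'e inequalities on arbitrary bounded domains, {\it Complex Var. Elliptic Equ.} {\bf 55} (2010), 795--816. Statement numbers refer to arXiv:0906.2050.

\bibitem{eg} L. C. Evans, R. F. Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

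\bibitem{hk} P. Haj\l asz, P. Koskela, Isoperimetric inequalities and imbedding theorems in irregular domains, {\it J. London Math. Soc.} (2) {\bf 58} (1998), 425--450.

\bibitem{hpr} M. Hinterm\"uller, K. Papafitsoros, C. N. Rautenberg, Variable step mollifiers and applications, arXiv:1910.02751.

\bibitem{imot} P. Isett, Y. Mao, S.-J. Oh, Z. Tao, Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory, arXiv:2509.04617.

\bibitem{lg} F. L\'opez Garc\'{\i}a, A decomposition technique for integrable functions with applications to the divergence problem, arXiv:1308.4346.

\bibitem{mr} L. Moonens, E. Russ, Solvability in weighted Lebesgue spaces of the divergence equation with measure data, arXiv:2003.07265.

\bibitem{dr} G. de Rham, {\it Vari\'et\'es diff\'erentiables}, Hermann, Paris, 1955.

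\end{thebibliography}

\end{document}
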